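\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\underline{E}}
\newcommand{\Sph}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eq}{/\!\!/}
\newcommand{\half}{[\tfrac12]}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Conj}{Conj}
\DeclareMathOperator{\rank}{rank}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{defn}[proposition]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{Equivariant $K$-homology for all Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
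\maketitle

\begin{abstract}
\noindent We give an integral formula for the equivariant $K$-homology of $\E W$, and so for the $K$-theory of $C^*_r(W)$, where $W$ is any finitely generated Coxeter group. The formula is a direct sum over non-reflection parts of normalizers of finite parabolic subgroups. If $W$ has no special subgroup of type $D_9$, the sum is the ordinary $K$-homology of an explicit finite complex, the extended quotient of the Davis complex. This remains true for every $W$ once $2$ is inverted, and it fails integrally for a group of rank $12$ containing $D_9$. Every finitely generated abelian group is a direct summand of the $K$-theory of some Coxeter group.
\end{abstract}

\section{Introduction}

Let $G$ be a discrete group and $\E G$ its classifying space for proper actions. The Baum--Connes assembly map \cite{BCH}
$$
\mu_i\colon K_i^G(\E G)\longrightarrow K_i(C^*_r(G))
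$$
compares the equivariant $K$-homology of this space with the $K$-theory of the reduced $C^*$-algebra of $G$. When it is bijective, the right-hand side can be studied by topological means. L\"uck's Chern character \cite{Luck} computes it after the orders of all finite subgroups are inverted. At the remaining primes one has to find the Bredon homology of $\E G$, and then the differentials and extensions of a spectral sequence.

This article concerns finitely generated Coxeter groups $W$. For these groups and their subgroups the assembly map is bijective \cite{BJS,HK}. Integral answers are known for several families. S\'anchez-Garc\'ia \cite{SG} treated the even Coxeter groups and those of rank at most three; for the cocompact planar ones see also \cite{LS}. Lafont, Ortiz, Rahm and S\'anchez-Garc\'ia \cite{LORS} treated the reflection groups of compact hyperbolic $3$-polyhedra, and Solleveld \cite{Sol} studied affine Weyl groups of classical type and of type $G_2$. Further results on right-angled groups are in \cite{Fuentes,KLL}. In all these families the complex $K$-theory is torsion-free.

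We remove all hypotheses on $W$. Our main result (Theorem \ref{thm:main} and Corollary \ref{cor:main}) is an isomorphism
\begin{equation}\label{eq:intro1}
K_i(C^*_r(W))\cong\bigoplus_{[d]}K_i(C^*_r(\Gamma_d)),
\end{equation}
together with its analogue in Bredon homology. The sum is finite. An index $d$ consists essentially of a finite parabolic subgroup $P$ with a label on each irreducible factor, and $\Gamma_d$ is what remains of the normalizer after $P$ and all reflections of its fixed space are divided out. Each $\Gamma_d$ has an explicit cocompact classifying space, and its finite subgroups are elementary abelian $2$-groups.

The simplest answer one could hope for is that no equivariant information survives, so that
\begin{equation}\label{eq:intro2}
K_i(C^*_r(W))\cong K_i(\Sigma\eq W),\qquad \Sigma\eq W=\coprod_{(w)}\Sigma^w/Z_W(w).
\end{equation}
Here $\Sigma$ is the Davis complex and $(w)$ runs over the conjugacy classes of elements of finite order. We prove \eqref{eq:intro2} for every $W$ without a special subgroup of type $D_9$, and for every $W$ after inverting $2$ (Theorem \ref{thm:extended}). Neither restriction can be dropped, and $D_9$ cannot be replaced by $D_{10}$ (Theorem \ref{thm:counter}). So in the presence of $D_9$ the $2$-primary part is described by \eqref{eq:intro1} but need not be described by \eqref{eq:intro2}. A small cell structure on $\Sigma\eq W$ recovers the formula of \cite{SG} and extends the torsion-freeness theorem of \cite{LORS} to all Coxeter groups whose finite special subgroups have rank at most three. In general, torsion of every order occurs (Section \ref{sec:comp}).

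Several ideas come from earlier work. The filtration by Coxeter cells is that of \cite{SG}. Splitting representation rings compatibly with induction is the method of \cite{LORS}. Bases of $R(Q)$ induced from elliptic representations, and their use in a comparison with extended quotients, are due to Reeder \cite{Reeder} and Solleveld \cite{Sol}; see, however, Remark \ref{rem:sol}. Non-reflection parts of normalizers were studied in \cite{Howlett,BH,Borcherds,Allcock}. The shape of \eqref{eq:intro1}, and the device of cutting a fixed space along mirrors, are analogous to the work of Wassermann \cite{Wassermann} and of Clare and Crisp \cite{CC} on reductive groups.

\section{Preliminaries}

\subsection{Bredon homology and equivariant $K$-homology}

All $G$-CW-complexes below are proper and cocompact; a general reference is \cite{MV}. For a finite group $F$ we write $R(F)$ for the complex representation ring and $\Conj(F)$ for the set of conjugacy classes. The \emph{Bredon homology} $H^G_*(X)$ is the homology of a chain complex with a summand $R(G_\sigma)$ for each orbit of cells $\sigma$, the differentials being given by induction of representations.

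We use the description $K^G_i(X,A)=KK^G_i(C_0(X\setminus A),\C)$ of equivariant $K$-homology. One has $K_0^G(G/F)=R(F)$ and $K_1^G(G/F)=0$. For $H\le G$ there is a natural isomorphism $K^H_*(X)\cong K^G_*(G\times_HX)$. The filtration by skeleta gives a spectral sequence converging to $K^G_*(X)$. The odd rows of its first page vanish, and each even row is the Bredon chain complex.

\begin{proposition}[cf.\ \cite{Karoubi}]\label{prop:karoubi}
Let $V$ be a real orthogonal representation of a finite group $F$, with unit disc $D(V)$ and unit sphere $S(V)$. The groups $K^F_*(D(V),S(V))$ are free abelian.
\end{proposition}
\begin{proof}
By equivariant Bott periodicity they are the $K$-homology groups of the finite-dimensional graded $C^*$-algebra $\mathrm{Cliff}(V)\rtimes F$.
\end{proof}

\subsection{Extended quotients}

The \emph{extended quotient} of a $G$-CW-complex $X$ is
$$
X\eq G=\{(g,x): gx=x\}/G=\coprod_{(g)}X^g/Z_G(g).
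$$
It is a finite CW-complex. Its cells over the orbit of $\sigma$ are indexed by $\Conj(G_\sigma)$, and its homotopy type depends only on the $G$-homotopy type of $X$.

\begin{proposition}\label{prop:luck}
If all finite subgroups of $G$ are elementary abelian $2$-groups, then $H^G_*(X)\half\cong H_*(X\eq G)\half$ and $K^G_*(X)\half\cong K_*(X\eq G)\half$.
\end{proposition}
\begin{proof}
For such a subgroup $F$, send $g\in F$ to the class function with value $|F|$ at $g$ and $0$ elsewhere. This identifies $\Z\half[F]$ with $R(F)\half$ compatibly with induction, which gives the first isomorphism. The second is a case of the Chern character of \cite{Luck}. After the orders of the finite subgroups are inverted, that theorem writes $K^G_*(X)$ as a sum over the conjugacy classes of finite cyclic subgroups $L$. For $|L|\le2$ the summand is $K_*(X^L/Z_G(L))$ with those orders inverted.
\end{proof}

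\section{Coxeter groups and the Davis complex}

Standard facts in this section can be found in \cite{Davis,GP}. The symbols $A_n$, $B_n$, $D_n$, \dots\ denote Coxeter types and the corresponding groups. Dihedral groups are written $I_2(m)$ and symmetric groups $S_n$. We call $E_6,E_7,E_8,F_4,H_3,H_4$ and $I_2(m)$, $m\ge5$, \emph{exceptional}.

\subsection{The Davis complex}

Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\Sph$ be the poset of \emph{spherical} subsets, that is, of those $T\subset S$ for which the special subgroup $W_T$ is finite. In this article a \emph{parabolic} subgroup is a conjugate of some $W_T$ with $T\in\Sph$.

Let $\alpha_s$ be the simple roots, $\omega_s$ the dual basis, and $U$ the interior of the Tits cone. Then $U$ is convex, $W$ acts properly on it, and the pointwise stabilizers of non-empty subsets are the parabolic subgroups. For $T\in\Sph$ consider the cube
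$$
\Delta_T=\Big\{\sum y_s\omega_s:\ 0\le y_s\le1,\ \ y_s=1\text{ for }s\notin T\Big\},
$$
and put $\Delta=\bigcup_T\Delta_T$. Triangulated with vertices $\sum_{s\notin T}\omega_s$, this is the order complex of $\Sph$. The \emph{Davis complex} $\Sigma=W\Delta\subset U$ is a model for $\E W$ with strict fundamental domain $\Delta$.

The \emph{Coxeter cell} $\Sigma_T=W_T\Delta_T$ is equivariantly homeomorphic to the unit disc in the reflection representation of $W_T$. It is the product of the Coxeter cells of the components of $T$. We write $V_Q$ for the reflection representation of a finite Coxeter group $Q$. An element of $Q$ is \emph{cuspidal} if it fixes no non-zero vector of $V_Q$. Every $w\in W$ of finite order is cuspidal in a unique parabolic subgroup, its \emph{closure}.

\subsection{Mirrors and chambers}

Let $P=wW_Jw^{-1}$ be parabolic. We call $\Pi=w\{\alpha_s:s\in J\}$ a \emph{base} of $P$. As $P$ permutes its bases simply transitively, $N_W(P)=P\rtimes N_\Pi$, where $N_\Pi$ is the stabilizer of $\Pi$. The group $N_\Pi$ acts faithfully and properly on the convex set $U^P$.

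Suppose that $P'\supset P$ is parabolic, $\rank P'=\rank P+1$ and $N_{P'}(P)\ne P$. Then $N_\Pi\cap P'$ is generated by a reflection of $U^P$ in the hyperplane $U^{P'}$, which we call a \emph{$P$-mirror}. Let $M_P$ be the normal subgroup of $N_\Pi$ generated by these reflections. The mirrors form a locally finite arrangement in $U^P$. The closures of the components of its complement are the \emph{$P$-chambers}. We use two facts about them.

\begin{itemize}
\item[(C1)] $M_P$ permutes the $P$-chambers simply transitively, and each is a strict fundamental domain. This holds for any proper action generated by such reflections \cite[\S10.1]{Davis}.
\item[(C2)] Let $x\in U^P$ have stabilizer $Q$. The mirrors through $x$ are those with $P'\subset Q$. Hence the $P$-chambers containing $x$ correspond bijectively, and compatibly with the action of $Q$, to the $P$-chambers of the Coxeter group $Q$ in $V_Q^P$.
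\end{itemize}

Normalizers in finite Coxeter groups were determined by Howlett \cite{Howlett}; see also the tables in \cite{DPR}. We need the following part of his results. For a partition $\lambda$, let $S_\lambda$ be the Young subgroup and $O(\lambda)$ the set of odd numbers occurring as parts.

\begin{proposition}[Howlett]\label{prop:howlett}
Let $Q$ be a finite irreducible Coxeter group, $P\ne Q$ a parabolic subgroup, and $\Gamma\le N_\Pi$ the stabilizer of a $P$-chamber.
\begin{itemize}
\item[(a)] If $Q=S_n$ and $P=S_\lambda$, then $\Gamma=1$. There is no mirror exactly when the parts of $\lambda$ are distinct.
\item[(b)] If $Q=B_n$, or if $Q=D_n$ and $P=S_\lambda\times D_m$ with $m\ge2$, then $\Gamma=1$ and there is a mirror.
\item[(c)] Let $Q=D_n$ and let $P$ be conjugate in $B_n$ to $S_\lambda$. Choose one block of each size $k\in O(\lambda)$, and let $r_k$ reverse this block and change its signs. For a suitable chamber, $\Gamma$ consists of the products of an even number of the $r_k$. There is no mirror exactly when the parts of $\lambda$ are odd and distinct.
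\item[(d)] If $Q$ is exceptional, then $|\Gamma|\le2$. If there is no mirror, then either $P$ has corank one and $\Gamma=1$, or $Q=E_7$, $P=A_4\times A_1$ and $P\rtimes\Gamma=P\times\{\pm1\}$.
\end{itemize}
\end{proposition}

In the classical types this is visible in coordinates. The space $V_Q^P$ has one coordinate for each block of $\lambda$, with sum zero in case (a), and $N_\Pi$ permutes the blocks of equal size. In (b) it also contains all sign changes. In (c) it contains the sign changes that involve an even number of odd blocks.

\subsection{The groups $\Gamma_d$}

For a finite irreducible Coxeter group $Q$, let $\Omega_Q$ be the group of diagram automorphisms, except that $\Omega_Q=1$ for $F_4$ and for $I_2(2k)$, $k\ge3$.

An element of $W$ that preserves a base of one of these last types fixes it pointwise. Indeed, by \cite{Deodhar} (see also \cite{BH}), an element carrying a spherical set of simple roots to a set of simple roots is a product of moves $w_{L\cup\{t\}}w_L$. Here $L$ is the current subset, $L\cup\{t\}$ is spherical, and $w_L$ is the longest element. For the types in question $t$ must commute with $L$, and the move fixes the roots of $L$. We may therefore identify every connected base with the standard diagram of its type, in such a way that $W$ changes the identifications only by elements of $\Omega_Q$.

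In Section \ref{sec:rings} we shall choose, for each irreducible type $Q$, a finite set $\D(Q)$ of unitary representations of $Q\rtimes\Omega_Q$, called \emph{labels}. In type $A$ the only label will be the trivial representation.

\begin{defn}
A \emph{datum} in $W$ is a triple $d=(\Pi,\delta,C)$, where $\Pi$ is a base of a parabolic subgroup $P$, the function $\delta$ assigns a label to each component of $\Pi$, and $C$ is a $P$-chamber. We write $\Gamma_d$ for the stabilizer of $d$ in $W$, and $Z_d=\Sigma\cap C$.
\end{defn}

The tensor product of the labels is a representation of $P\rtimes\Gamma_d$, which we also call $\delta$. An element of $\Gamma_d$ permutes the tensor factors as it permutes the components, and acts on them through the groups $\Omega_Q$.

A parabolic subgroup of a finite irreducible Coxeter group has at most one component not of type $A$. Hence $M_P$ fixes the function $\delta$. By (C1), the stabilizer of $(\Pi,\delta)$ is $M_P\rtimes\Gamma_d$, and the orbits $[d]$ of data correspond to the orbits of pairs $(\Pi,\delta)$. There are finitely many of them.

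\begin{lemma}\label{lem:model}
$Z_d$ is a subcomplex of $\Sigma$ and a cocompact model for $\E\Gamma_d$. The finite subgroups of $\Gamma_d$ are elementary abelian $2$-groups. They are trivial if $W$ has no special subgroup of type $D_4$.
\end{lemma}
\begin{proof}
The stabilizer is constant on each open simplex of $\Sigma$. So an open simplex in $U^P$ lies in, or on one side of, each mirror, and $Z_d$ is a subcomplex. By (C1), folding along $M_P$ is a $\Gamma_d$-equivariant retraction $\Sigma^P\to Z_d$. For finite $F\le\Gamma_d$ the set $Z_d^F$ is thus a retract of the contractible set $\Sigma^{P\rtimes F}$. Only finitely many translates of $d$ have a given simplex in their complex, so the action is cocompact. Finally, $F$ fixes a point of $Z_d$. By (C2) it embeds in a product of the groups $\Gamma$ of Proposition \ref{prop:howlett}. These are trivial outside types $D$ and $E$: for $F_4$, $H_3$, $H_4$ and $I_2(m)$ this is again in \cite{Howlett}.
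\end{proof}

\section{The comparison map}\label{sec:comparison}

Let $A\subset\Sigma$ be a $W$-subcomplex and $d$ a datum, and put $H=P\rtimes\Gamma_d$. Consider the composite
$$
K_*^{\Gamma_d}(A\cap Z_d)\to K_*^{H}(A\cap Z_d)\cong K^W_*\big(W\times_H(A\cap Z_d)\big)\to K^W_*(A).
$$
The first map is inflation along $H\to\Gamma_d$ followed by the tensor product with $\delta$. The last is induced by $(w,z)\mapsto wz$. Summing over representatives of the orbits of data gives
$$
\Phi_A\colon\bigoplus_{[d]}K_*^{\Gamma_d}(A\cap Z_d)\longrightarrow K_*^W(A).
$$
The same definition applies to pairs, and is compatible with their long exact sequences. For a finite Coxeter group $Q$, with $A$ the centre of its Coxeter cell, we obtain
\begin{equation}\label{eq:local}
\Phi_Q\colon\bigoplus_{[d]}R(\Gamma_d)\longrightarrow R(Q),\qquad \chi\longmapsto\Ind_{P\rtimes\Gamma_d}^Q(\delta\otimes\chi).
\end{equation}

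\begin{proposition}\label{prop:comparison}
Suppose that $\Phi_Q$ is bijective for the stabilizer $Q$ of every simplex of $A$. Then $\Phi_A$ is bijective, and $\bigoplus_{[d]}H_*^{\Gamma_d}(A\cap Z_d)\cong H^W_*(A)$.
\end{proposition}
\begin{proof}
The map $\Phi_A$ induces a map of the skeletal spectral sequences. Let $\sigma$ be a simplex of $A$ with stabilizer $Q$. On the first page of the domain, the summands lying over $W\sigma$ are indexed by the $W$-orbits of pairs $(d,\sigma')$ with $\sigma'\in W\sigma$ and $\sigma'\subset Z_d$. These are the $Q$-orbits of data $d$ with $\sigma\subset Z_d$. By (C2) they are the orbits of data in the Coxeter group $Q$, and the stabilizer of such a datum in $Q$ is $\Gamma_d\cap Q$. The map on these summands is therefore $\Phi_Q$. So we have an isomorphism of first pages, hence of second pages and of abutments.
\end{proof}

\section{Representation rings of finite Coxeter groups}\label{sec:rings}

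This section is devoted to the following result.

\begin{theorem}\label{thm:local}
The labels can be chosen so that $\Phi_Q$ is bijective for every finite Coxeter group $Q$.
\end{theorem}

Data and their stabilizers are compatible with direct products, and $\Phi_{Q_1\times Q_2}=\Phi_{Q_1}\otimes\Phi_{Q_2}$. We may thus assume that $Q$ is irreducible. We treat the classical types by symmetric functions and the exceptional types by $K$-theory.

\subsection{The classical types}

We use the notation of \cite{Mac} for the ring $\Lambda$ of symmetric functions. Under the induction product, $\bigoplus_nR(S_n)=\Lambda$ and $\bigoplus_nR(B_n)=\B:=\Lambda\otimes\Lambda$. Write $f^+=f\otimes1$ and $f^-=1\otimes f$. The irreducible representations of $B_n$ are the $s_\mu^+s_\nu^-$. Tensoring with the character whose kernel is $D_n$ is the involution $\tau$ that exchanges $+$ and $-$. Put
$$
q_k=\Ind_{S_k}^{B_k}1=\sum_{j=0}^kh^+_{k-j}h^-_j,\qquad q_\lambda=\prod_i q_{\lambda_i}.
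$$
Then $\B=\Z[q]\otimes\Lambda^+$, where $\Z[q]=\Z[q_1,q_2,\dots]$. The quotient map $\pi\colon\B\to\Lambda$ by the ideal $(q_1,q_2,\dots)$ satisfies $\pi(s_\mu^+)=s_\mu$ and $\pi(s_\mu^-)=(-1)^{|\mu|}s_{\mu'}$. A family of homogeneous elements is a $\Z[q]$-basis of $\B$ if and only if its image is a $\Z$-basis of $\Lambda$.

\medskip\noindent\textbf{Type $A$.} Here $\Phi_Q$ produces the $h_\lambda$, which form a basis.

\medskip\noindent\textbf{Type $B$.} For $m\ne2$ let $\D(B_m)=\{s_\mu^+:\mu\vdash m\}$. For $m=1$ this agrees with type $A_1$. For $m=2$ take the trivial and the reflection representation, both of which extend to $B_2\rtimes\Omega_{B_2}$. Their images under $\pi$ are $s_2$ and $-(s_2+s_{11})$. So the labels form a $\Z[q]$-basis of $\B$. The map $\Phi_Q$ produces the $q_\lambda\delta$, which therefore form a $\Z$-basis.

\medskip\noindent\textbf{Type $D$.} For $m\ge2$ choose one partition $\mu$ of $m$ from each pair $\{\mu,\mu'\}$ with $\mu\ne\mu'$, including $\mu=(m)$. Let $\mathcal L_m$ be the set of the corresponding $s_\mu^+$. We make one exception: $\mathcal L_4$ consists of $h_4^+$ and the reflection representation $h_3^+h_1^-$.

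The labels of $D_m$ are the restrictions of the elements of $\mathcal L_m$. They extend to $D_m\rtimes\Omega_{D_m}$, because this group is $B_m$ for $m\ge5$, and because for $m=4$ they are the trivial and the reflection representation. For $m=2,3$ there is only the trivial representation, in agreement with types $A_1\times A_1$ and $A_3$.

For odd $k$ write $q_k=q_k^0+q_k^1$, where $q_k^i$ collects the terms with $j\equiv i\pmod 2$. These are the eigenspaces of $-1\in B_k$. So they are induced from the two characters of $S_k\rtimes\langle r_k\rangle=S_k\times\{\pm1\}$ that are trivial on $S_k$. They are exchanged by $\tau$. For $\varepsilon\in\{0,1\}^{O(\lambda)}$, define $q_\lambda^\varepsilon$ by replacing one factor $q_k$ of $q_\lambda$ with $q_k^{\varepsilon_k}$, for each $k\in O(\lambda)$.

\begin{lemma}\label{lem:Dbasis}
The elements $q_\lambda x$ and $q_\lambda\tau(x)$, for $x\in\bigcup_m\mathcal L_m$, together with the $q_\lambda^\varepsilon$, form a $\Z$-basis of $\B$.
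\end{lemma}
\begin{proof}
For a finite set $I$ of odd numbers put $q_I^0=\prod_{k\in I}q_k^0$. For fixed $\lambda$, the $q_\lambda^\varepsilon$ differ by a unimodular change from the elements $q_{\lambda\setminus I}\,q_I^0$ with $I\subset O(\lambda)$. So it suffices to show that the $x$, $\tau(x)$ and $q_I^0$ map under $\pi$ to a basis of $\Lambda$.

The $\pi(x)$ and $\pi(\tau x)$ form a basis of the span of the $s_\mu$ with $\mu\ne\mu'$. For $m=4$, note that $\pi(h_3^+h_1^-)=-(s_4+s_{31})$. The remaining Schur functions are the $s_{\nu(J)}$, where $\nu(J)$ is the self-conjugate partition whose diagonal hooks have the odd lengths $J=\{j_1>j_2>\cdots\}$.

By Pieri's rule, $t_k=\pi(q_k^0)=\sum_{j\text{ even}}h_{k-j}e_j$ is the sum of all hook Schur functions of size $k$. Hence $\langle t_k,s_{\nu/\kappa}\rangle$ is zero if $\nu/\kappa$ contains a $2\times2$ square, and is $1$ if $\nu/\kappa$ is a translated hook of size $k$. A skew diagram without a $2\times2$ square has at most one diagonal box.

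Let $I=\{i_1>i_2>\cdots\}$, and multiply by $t_{i_1},t_{i_2},\dots$ in this order. After $a$ steps, a diagram that contributes to $s_{\nu(J)}$ lies in the first $a$ diagonal hooks of $\nu(J)$. So $\langle\pi(q^0_I),s_{\nu(J)}\rangle$ vanishes unless $i_1+\dots+i_a\le j_1+\dots+j_a$ for all $a$. If $I=J$, each step must add exactly one diagonal hook, and the coefficient is $1$. The matrix of these coefficients is thus unitriangular for the dominance order.
\end{proof}

The involution $\tau$ permutes this basis. It fixes only the $q_\lambda$ with all parts of $\lambda$ even. The kernel of $\Res\colon R(B_n)\to R(D_n)$ is $(1-\tau)R(B_n)$, so one element from each $\tau$-orbit gives a basis of the image. By Mackey's formula and Proposition \ref{prop:howlett}, these basis elements are:
\begin{itemize}
\item $\Res(q_\lambda x)=\Ind_{S_\lambda\times D_m}^{D_n}(1\otimes x)$, for $x\in\mathcal L_m$;
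\item $\Res(q^\varepsilon_\lambda)=\Ind_{S_\lambda\rtimes\Gamma}^{D_n}\chi$, for $O(\lambda)\ne\varnothing$, where $\chi$ runs once through the characters of $\Gamma$ as $\varepsilon$ runs through $\{0,1\}^{O(\lambda)}$ modulo complementation;
\item $\Res(q_{2\nu})=y_\nu+y'_\nu$, where $y_\nu=\Ind_{S_{2\nu}}^{D_n}1$ and $y'_\nu$ is induced from the other class of parabolic subgroups of this shape.
\end{itemize}
For odd $n$ restriction is onto, and we are done.

For even $n$ and $\mu\vdash n/2$, the restriction of $s_\mu^+s_\mu^-$ has two constituents. Let $\theta_\mu$ be their difference. The map $y\mapsto\sum_\mu\langle y,\theta_\mu\rangle s_\mu$ identifies the cokernel of $\Res$ with $\Lambda_{n/2}$. With the constituents suitably ordered, $\theta_\mu$ has value $2^{\ell(\rho)}\chi^\mu(\rho)$ on a permutation of cycle type $2\rho$, and vanishes on all other permutations \cite[\S10.4]{GP}. Centralizer orders in symmetric groups satisfy $z_{2\rho}=2^{\ell(\rho)}z_\rho$. Frobenius reciprocity therefore gives $\langle y_\nu,\theta_\mu\rangle=\langle h_\nu,s_\mu\rangle$, so the $y_\nu$ map to the basis $h_\nu$ of the cokernel. Consequently the first two families above, with the $y_\nu$ and $y'_\nu$, form a basis of $R(D_n)$. This is the assertion for $\Phi_{D_n}$.

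\subsection{Induction from cuspidal elements}

We now reindex the domain of $\Phi_Q$. For irreducible $Q$, let $\X_0(Q)$ consist of the labels of $Q$ and of the following \emph{extra} elements:
\begin{itemize}
\item for $Q=D_n$ with $n$ even, the class of $P=S_\lambda$ for each $\lambda\vdash n$ with distinct odd parts;
\item for $Q=E_7$, the class of $P=A_4\times A_1$.
\end{itemize}
Define $\beta(\xi)$ to be $\xi$ for a label, and $\Ind_{P\times\{\pm1\}}^Q1$ for an extra element. The group $\Omega_Q$ fixes each $\xi$ and each character $\beta(\xi)$. Extend $\X_0$ and $\beta$ to reducible groups by taking products.

Let $\X(Q)$ be the set of $Q$-orbits of pairs $(P',\xi)$, with $P'\le Q$ parabolic and $\xi\in\X_0(P')$. Put $\beta(P',\xi)=\Ind_{P'}^Q\beta(\xi)$.

\begin{lemma}\label{lem:closure}
Let $Q$ be a finite Coxeter group.
\begin{itemize}
\item[(a)] The orbits of pairs $(d,r)$ with $r\in\Gamma_d$ correspond bijectively to $\X(Q)$. The pair $(P',\xi)$ attached to $(d,r)$ depends only on $(\Pi,\delta,r)$, and not on the ambient group.
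\item[(b)] If $Q$ has no special subgroup of type $D_9$, the domain of $\Phi_Q$ has a basis indexed by $\X(Q)$ whose images are the $\beta(P',\xi)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Suppose that $r$ preserves two chambers $C$ and $uC$, with $u\in M_P$. Then $u$ commutes with $r$, by (C1). So we may forget $C$ and count the triples $(\Pi,\delta,r)$ in which $r$ preserves $\Pi$, $\delta$ and some chamber.

Let $L$ be the fixed space of $r$ in $V_Q^P$, and $P'$ its pointwise stabilizer. By averaging, $r$ preserves a chamber exactly when $L$ is contained in no mirror, that is, when $P$ has no mirror in $P'$. Moreover $r\in P'$, and $r$ fixes no non-zero vector of $V_{P'}^P$. Apply Proposition \ref{prop:howlett} to a component of $P'$. Either the component lies in $P$, and carries a label; or its intersection with $P$ is extra, and $r$ acts as $-1$ on the fixed space. This defines $\xi\in\X_0(P')$. Conversely, $(P',\xi)$ determines the triple up to conjugation by $P'$.

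(b) We may assume $Q$ irreducible. Three distinct odd numbers have sum at least $9$, so $|\Gamma_d|\le2$ by Proposition \ref{prop:howlett}. To $(d,1)$ assign the regular representation of $\Gamma_d$. Its image is $\Ind_P^Q\delta$, as required.

If $\Gamma_d=\{1,r\}$, assign to $(d,r)$ the trivial representation. The components of $r$ in the irreducible factors of $P'$ fix $L$ pointwise, and $L$ meets the interior of $C$. So they lie in $\Gamma_d$, and exactly one is non-trivial. Thus $\xi$ has exactly one extra factor, and $\Ind_{P\rtimes\Gamma_d}^{P'}\delta=\beta(\xi)$.
\end{proof}

\subsection{The exceptional types}

Let $Q$ be exceptional. By induction on the rank, the theorem holds for its proper parabolic subgroups. Let $\Phi'$ be the restriction of $\Phi_Q$ to the data with $P\ne Q$. We show that $\Phi'$ is injective with torsion-free cokernel.

By Lemma \ref{lem:closure}, $\Phi'$ takes a basis to the elements $\beta(P',\xi)$ with $P'\ne Q$, together with one more element $x=\Ind_{P\times\{\pm1\}}^Q1$ when $Q=E_7$. Let $I$ be the span of the former.

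Firstly, \emph{the $\beta(P',\xi)$ with $P'\ne Q$ are linearly independent.} A class function on $P'$ that vanishes on the cuspidal elements is a linear combination of characters induced from proper parabolic subgroups \cite[\S2.2]{Reeder}. By the inductive hypothesis and Lemma \ref{lem:closure}(b), the $\beta(\xi)$ with $\xi\in\X_0(P')$ are therefore linearly independent as functions on the cuspidal elements of $P'$.

In a linear relation, choose $P'$ of maximal rank with a non-zero coefficient, and evaluate at a cuspidal element $w$ of $P'$. Terms belonging to other classes of parabolic subgroups vanish, while
$$
\beta(P',\xi)(w)=\sum_{n\in N_Q(P')/P'}\beta(n\xi)(w).
$$
These sums over distinct orbits are linearly independent, a contradiction.

Secondly, \emph{$R(Q)/I$ is torsion-free.} Let $\Sigma$ be the Coxeter cell of $Q$. All stabilizers on $\partial\Sigma$ are proper, so $\Phi_{\partial\Sigma}$ is bijective by Proposition \ref{prop:comparison}. The image of $K_0^Q(\partial\Sigma)\to R(Q)$ is therefore obtained by applying $\Phi'$ to the images of the maps
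$$
K_0^{\Gamma_d}(\partial\Sigma\cap Z_d)\longrightarrow R(\Gamma_d)\qquad(P\ne Q).
$$
Such a map is onto if $\Gamma_d$ fixes a point of $\partial\Sigma\cap Z_d$. This is so if $\Gamma_d=1$. It is also so if there is a mirror, since the average of an orbit in the interior of $C$ is then a non-zero fixed vector.

By Proposition \ref{prop:howlett}(d), only $A_4\times A_1\subset E_7$ remains. There $\Gamma_d$ acts freely on a circle, and the image is spanned by the regular representation. In all cases, then, the image of $K_0^Q(\partial\Sigma)$ is $I$. So $R(Q)/I$ embeds in $K_0^Q(\Sigma,\partial\Sigma)$, which is free by Proposition \ref{prop:karoubi}.

Finally, \emph{for $Q=E_7$ the class of $x$ in $R(Q)/I$ is primitive.} Put $H=P\times\{\pm1\}$, a group of order $480$, and let $c\in P$ have order $5$. The element $-c$ is cuspidal, so the homomorphisms
$$
y\longmapsto y(-c),\qquad y\longmapsto\frac1{|Q|}\sum_{w\in Q}y(w)\det(1-w)=\sum_i(-1)^i\langle y,\textstyle\bigwedge^iV_Q\rangle
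$$
from $R(Q)$ to $\Z$ both vanish on $I$. The centralizer of $c$ in $Q$ has order $60$ \cite{Carter}, and $H$ contains $24$ conjugates of $-c$. So $x(-c)=60\cdot24/480=3$.

The cuspidal elements of $Q$ lying in $H$ are the $-p$ with $p\in P$ of order $1$, $3$ or $5$. So the second homomorphism has value $(2^7+20\cdot2^5+24\cdot2^3)/480=2$ on $x$. As $2$ and $3$ are coprime, $x$ is primitive.

\begin{proof}[End of the proof of Theorem \ref{thm:local}]
Let $\D(Q)$ lift a basis of the cokernel of $\Phi'$. Adding multiples of the regular representation, which lies in $I$, we may take the lifts to be genuine representations. If $\Omega_Q\ne1$, then $Q$ is $E_6$ or $I_2(2k+1)$. In these cases $\Omega_Q$ acts as conjugation by the longest element, so every representation extends to $Q\rtimes\Omega_Q$. With these labels $\Phi_Q$ is bijective.

For $F_4$ and $I_2(2k)$, the two identifications with the standard diagram serve equally well. This is because the labels of their proper parabolic subgroups are invariant under all diagram automorphisms.
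\end{proof}

\begin{corollary}\label{cor:conj}
For the parabolic subgroups $Q$ of $W$ there are bijections $\X(Q)\cong\Conj(Q)$, compatible with inclusions, conjugations and products.
\end{corollary}
\begin{proof}
Taking closures identifies $\Conj(Q)$ with the set of orbits of pairs formed by a parabolic subgroup $P'$ and a cuspidal class of $P'$. For irreducible $P'$ the group $\Omega_{P'}$ fixes each cuspidal class. Indeed, in types $B_2$ and $D_n$ these classes are distinguished by their characteristic polynomials, and in the other types $\Omega_{P'}$ acts by inner automorphisms.

So any choice of bijections between $\X_0(P')$ and the set of cuspidal classes, one for each irreducible type, will do. The two sets have equal size, by induction on the rank, because the groups $\Gamma_d$ in $Q$ are abelian and hence
$$
|\X(Q)|=\sum_{[d]}|\Gamma_d|=\rank R(Q)=|\Conj(Q)|.\qedhere
$$
\end{proof}

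The number of labels is thus the number of cuspidal classes \cite{GP} minus the number of extra elements. Let $p(n)$ and $sc(n)$ count the partitions and the self-conjugate partitions of $n$. Then:
$$
\begin{array}{c|cccccccccc}
Q&A_n&B_n&D_n&E_6&E_7&E_8&F_4&H_3&H_4&I_2(m)\\\hline
|\D(Q)|&1&p(n)&\frac{p(n)-sc(n)}2&5&11&30&9&4&20&\lfloor m/2\rfloor
\end{array}
$$

\section{Equivariant $K$-homology of Coxeter groups}

Theorem \ref{thm:local}, Proposition \ref{prop:comparison} with $A=\Sigma$, and Lemma \ref{lem:model} now give our main result.

\begin{theorem}\label{thm:main}
For every finitely generated Coxeter group $W$ and every $i$,
$$
H_i^W(\E W)\cong\bigoplus_{[d]}H_i^{\Gamma_d}(\E\Gamma_d),\qquad
K_i^W(\E W)\cong\bigoplus_{[d]}K_i^{\Gamma_d}(\E\Gamma_d).
$$
The sums run over the finitely many orbits of data in $W$, and $Z_d$ is a cocompact model for $\E\Gamma_d$.
\end{theorem}

The groups $\Gamma_d$ and the complexes $Z_d$ depend on the labels only through their number, which is given in the table above. The groups $\Gamma_d$ inherit the Haagerup property from $W$, so their assembly maps are bijective as well \cite{BJS,HK}.

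\begin{corollary}\label{cor:main}
$K_i(C^*_r(W))\cong\bigoplus_{[d]}K_i(C^*_r(\Gamma_d))$. If $W$ has no special subgroup of type $D_4$, each $\Gamma_d$ is torsion-free, and its summand is the $K$-homology of the finite aspherical complex $Z_d/\Gamma_d$.
\end{corollary}

\begin{remark}
Every representation of a finite Coxeter group or of an elementary abelian $2$-group is real, and so are the labels. For such a group $F$ one has $KO^G_j(G/F)=R(F)\otimes KO_j(\mathrm{pt})$. Hence the proof of Proposition \ref{prop:comparison} also gives $KO_i^W(\E W)\cong\bigoplus_{[d]}KO_i^{\Gamma_d}(\E\Gamma_d)$.
\end{remark}

\section{The extended quotient of the Davis complex}

Put $X=\Sigma\eq W$. This is a finite complex over $\Delta$, whose fibre at $y$ is $\Conj(W_y)$.

\begin{theorem}\label{thm:extended}
Consider the isomorphisms
$$
H_i^W(\E W)\cong H_i(X;\Z),\qquad K_i(C^*_r(W))\cong K_i^W(\E W)\cong K_i(X).
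$$
\begin{itemize}
\item[(a)] They hold if $W$ has no special subgroup of type $D_9$.
\item[(b)] They hold for every $W$ after inverting $2$.
\end{itemize}
\end{theorem}

We first describe the part of $X$ over a cube $\Delta_T$, which is $X_T=\Sigma_T\eq W_T$. Put $\partial X_T=\bigcup_{T'\subsetneq T}X_{T'}$. The components $X_c$ of $X_T$ are indexed by the classes $c\in\Conj(W_T)$. Scaling the coordinates $y_s$, $s\in T$, exhibits $X_c$ as the cone on $L_c=X_c\cap\partial X_T$. If $c$ is cuspidal, then $L_c$ is empty and $X_c$ is a point.

\begin{lemma}\label{lem:links}
Let $T$ be connected, and let $c$ be the class of an element $w$ with closure $P\ne W_T$. If $P$ has a mirror in $W_T$, then $L_c$ is contractible. Otherwise $L_c$ is a sphere of dimension $|T|-\rank P-1$. This dimension is at most $1$ unless $T$ is of type $A$ or contains $D_9$.
\end{lemma}
\begin{proof}
Write $V=V_{W_T}$. At most one component of $P$ is not of type $A$, so $N_\Pi$ fixes the $P$-conjugacy class of $w$. Hence the centralizer of $w$ maps onto $N_{W_T}(P)/P$, and
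$$
L_c=S(V^P)/N_\Pi=(S(V^P)\cap C)/\Gamma .
$$
If there is a mirror, $S(V^P)\cap C$ contracts equivariantly along great circles to an interior fixed point.

Otherwise apply Proposition \ref{prop:howlett}. Either $\Gamma=1$; or $\Gamma$ acts by $\pm1$ on a circle; or $\Gamma$ is the group of even sign changes acting on $S^{k-1}$, where $k$ is the number of parts of $\lambda$. In the last case the quotient is the double of a simplex. The bound on the dimension follows from the same list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extended}]
(b) As in the proof of Proposition \ref{prop:comparison}, consider the cells of $\coprod_{[d]}Z_d\eq\Gamma_d$ lying over a simplex with stabilizer $Q$. They are indexed by the orbits of pairs $(d,r)$ in $Q$. Lemma \ref{lem:closure}(a) and Corollary \ref{cor:conj} identify these orbits with $\Conj(Q)$, compatibly with passage to faces. So this complex is isomorphic to $X$. Now apply Theorem \ref{thm:main}, Lemma \ref{lem:model} and Proposition \ref{prop:luck}.

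(a) By Theorem \ref{thm:local}, Lemma \ref{lem:closure}(b) and Corollary \ref{cor:conj}, we have isomorphisms
\begin{equation}\label{eq:beta}
\beta\colon\Z[\Conj(Q)]\xrightarrow{\ \cong\ }R(Q)
\end{equation}
that commute with inclusions and products and take each class to a genuine representation. They identify the cellular chain complex of $X$ with the Bredon chain complex of $\Sigma$. This proves the statement on homology.

For $K$-homology we realize $\beta$ by vector bundles. A \emph{family} on $X_T$ will mean a Hermitian vector bundle with a fibrewise unitary action of $W_T$ and a continuous, covariant, fibrewise representation of $C(\Sigma_T)$, subject to the following condition. The fibre over $(y,c)$, for $y\in\Delta_T$ and $c\in\Conj(W_y)$, is isomorphic to $\Ind_{W_y}^{W_T}\beta(c)$, with a function $f$ acting on $g\otimes v$ by the scalar $f(gy)$.

We construct families $E_T$ with isomorphisms
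$$
\Ind_{W_{T'}}^{W_T}E_{T'}\cong E_T|_{X_{T'}}\qquad(T'\subset T)
$$
that are transitive in $T'\subset T$. If $T$ is not connected, we define $E_T$ and these isomorphisms as the external tensor products of those for its components. It remains to treat connected $T$.

Suppose first that $T$ is of type $A$. Let $Y_T$ be the space of triples $(P,C,z)$, with $P\le W_T$ parabolic, $C$ a $P$-chamber of $W_T$, and $z\in\Sigma_T\cap C$. By Proposition \ref{prop:howlett}(a), the stabilizer of such a triple is $P$. So $Y_T$ is a finite covering of $Y_T/W_T=X_T$. Let $E_T$ be the bundle of functions on the fibres of this covering, with $f$ acting as multiplication by $f(z)$. By (C2), the part of $Y_T$ over $X_{T'}$ is $W_T\times_{W_{T'}}Y_{T'}$, and $Y_{T'}$ is the product of the corresponding spaces for the components of $T'$. This gives the required isomorphisms.

For other connected $T$ we use induction on $|T|$. By transitivity, the bundles induced from the $E_{T'}$ with $T'\subsetneq T$ glue to a bundle on $\partial X_T$. Over a non-empty $L_c$, all its fibres are isomorphic to $\beta(c)$ as representations of $W_T$. By Lemma \ref{lem:links}, $L_c$ is contractible, a pair of points or a circle. Hence each isotypic part is a trivial complex bundle, and the $W_T$-bundle is isomorphic to $L_c\times\beta(c)$.

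Choose such an isomorphism and extend the bundle as $X_c\times\beta(c)$. For $x\in L_c$ and $0\le t\le1$, let $f$ act at the point $tx$ as the function $z\mapsto f(tz)$ acts at $x$, where scaling is about the centre of $\Sigma_T$. At $t=0$ this is the scalar given by the value of $f$ at the centre, so the action is well defined and continuous. If $c$ is cuspidal, put $\beta(c)$ on the point $X_c$. This defines $E_T$.

The bundles $\Ind_{W_T}^WE_T$ now glue to a Hilbert $C(X)$-module. It carries an action of $W$ and a covariant representation of $C_0(\Sigma)$ by compact operators. On the fibre over a point above $y$, this representation factors through restriction to the orbit $Wy$. For each $W$-subcomplex $A$ we therefore obtain a class in $KK^W(C_0(A),C(A\eq W))$, and similarly for pairs. The Kasparov product gives maps
$$
K_*(A\eq W)\longrightarrow K_*^W(A)
$$
compatible with the long exact sequences. On the first pages of the skeletal spectral sequences they induce \eqref{eq:beta}, so they are bijective.
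\end{proof}

\section{Coxeter groups containing $D_9$}

Let $Q=D_9$, with generators $s_1,\dots,s_9$, where $s_i=(i,i+1)$ for $i\le8$. For $a\in\{1,3,5\}$, let $Q_a=S_a\times D_{9-a}$ be generated by the $s_i$ with $i\ne a$.

\begin{lemma}\label{lem:torsion}
There are $y\in R(Q)$ and a homomorphism $\varphi\colon R(Q)\to\Z/2$ such that $\varphi(y)=1$, $\varphi$ vanishes on all representations induced from proper parabolic subgroups, and $2y\in\sum_a\Ind_{Q_a}^QR(Q_a)$.
\end{lemma}
\begin{proof}
Let $d$ be the datum with $P=S_5\times S_3\times S_1$, so that $\Gamma_d\cong(\Z/2)^2$. Let $y$ be the image under $\Phi_Q$ of the trivial representation of $\Gamma_d$. Let $\varphi$ be the dimension modulo $2$ of the $R(\Gamma_d)$-component of $\Phi_Q^{-1}$.

Let $Q'$ be a proper parabolic subgroup. By (C2), a datum in $Q'$ extends to a datum $e$ in $Q$, and its stabilizer in $Q'$ is $\Gamma_e\cap Q'$. Transitivity of induction gives
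$$
\Ind_{Q'}^Q\Phi_{Q'}(\chi)=\Phi_Q\big(\Ind_{\Gamma_e\cap Q'}^{\Gamma_e}\chi\big).
$$
The group $\Gamma_d$ fixes no non-zero vector of $V_Q^P$. So if $e$ is conjugate to $d$, the subgroup $\Gamma_e\cap Q'$ has even index in $\Gamma_e$. Since $\Phi_{Q'}$ is onto, $\varphi$ vanishes on $\Ind_{Q'}^QR(Q')$.

Let $F_a\le\Gamma_d$ be the subgroup of order two that fixes the block of size $a$. Then $P\rtimes F_a$ lies in a conjugate of $Q_a$. The last claim follows from the identity
$$
2\cdot1=\sum_a\Ind_{F_a}^{\Gamma_d}1-\Ind_1^{\Gamma_d}1\qquad\text{in }R(\Gamma_d).\qedhere
$$
\end{proof}

\begin{remark}\label{rem:sol}
By the lemma, the quotient of $R(D_9)$ by the parabolically induced representations has $2$-torsion. This disagrees with \cite[Theorem 1.2]{Sol}, which asserts torsion-freeness for all Weyl groups; the proof there treats type $B$ and describes type $D$ as analogous. We have not used any result of that paper.
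\end{remark}

Now adjoin generators $s_1',s_3',s_5'$. Put $m(s_a,s_a')=\infty$, and in all other pairs give $s_a'$ the same Coxeter exponents as $s_a$. Let $W$ be the resulting Coxeter group of rank $12$. All its maximal finite special subgroups are of type $D_9$.

\begin{theorem}\label{thm:counter}
For this group, $H_0^W(\E W)$ and $K_0(C^*_r(W))$ contain elements of order two, while $H_0(\Sigma\eq W;\Z)$ and $K_0(\Sigma\eq W)$ are torsion-free.
\end{theorem}
\begin{proof}
Put $T_0=\{s_2,s_4,s_6,s_7,s_8,s_9\}$. The poset map $wW_T\mapsto wW_{T\cup T_0}$ gives an equivariant deformation retraction of $\Sigma$ onto a subcomplex $\Sigma'$. The fundamental domain of $\Sigma'$ is a cube $[-1,1]^3$ with coordinates $v_1,v_3,v_5$. The stabilizer of a point is generated by $T_0$, by the $s_a$ with $v_a=1$, and by the $s_a'$ with $v_a=-1$.

We use the faces of the cube as cells, and identify stabilizers with subgroups of $Q$ through $s_a'\mapsto s_a$. The vertices have stabilizer $Q$, and the edges in direction $a$ have stabilizer $Q_a$. The stabilizers of the $3$-cell and of its face $v_1=1$ are
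\begin{equation}\label{eq:incl}
S_2\times S_2\times D_4\ \subset\ S_3\times S_2\times D_4 .
\end{equation}

Consider the Bredon $0$-chain with coefficient $v_1v_3v_5\,y$ at each vertex $v$. Twice this chain is a boundary, by Lemma \ref{lem:torsion}. The chain itself is not: applying $\varphi$ at one vertex kills all boundaries and gives $1$ on the chain. So $H_0^W(\Sigma')$ has an element of order two.

Induction along \eqref{eq:incl} is injective, so $H_3^W(\Sigma')=0$. No differential can then reach $H_0^W(\Sigma')$, which therefore embeds in $K_0^W(\Sigma')\cong K_0(C^*_r(W))$.

The inclusion \eqref{eq:incl} is also injective on conjugacy classes. Hence the top cellular differential of the $3$-complex $\Sigma'\eq W$ is split injective. For this complex it follows that $H_3=0$ and that $H_2$ is torsion-free. Its $K_0$ is an extension of $H_2$ by the free group $H_0$.
\end{proof}

\section{Some computations}\label{sec:comp}

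Most of the cones $X_c$ can be discarded.

\begin{proposition}\label{prop:cells}
The complex $\Sigma\eq W$ is homotopy equivalent to a CW-complex with one cell for each $T\in\Sph$ and each $c\in\Conj(W_T)$ whose closure $P$ has no mirror in $W_T$. This cell has dimension $|T|-\rank P$.
\end{proposition}
\begin{proof}
We build $X$ by attaching the pairs $(X_c,L_c)$ in order of increasing $|T|$. Each pair is the product of the corresponding pairs for the components of $T$. By Lemma \ref{lem:links}, either $L_c\subset X_c$ is a homotopy equivalence, or the pair is a disc of the stated dimension with its boundary.
\end{proof}

If $W$ is even, the components of $T$ are of type $A_1$ or $I_2(2k)$. Every proper parabolic subgroup of $W_T$ then has a mirror, so only the cuspidal classes contribute. They give $0$-cells, $\prod_{\{s,t\}\subset T}m_{st}/2$ of them for each $T$. Theorem \ref{thm:extended} thus reduces to the formula of \cite{SG}. The next corollary contains the groups of \cite{LORS} as a special case.

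\begin{corollary}
Suppose that every spherical subset has at most three elements. Let $f$ be the number of conjugacy classes of elements of finite order in $W$. Let $n_0$ be the total number of cuspidal classes of the groups $W_T$, $T\in\Sph$. Let $n_1$ be the number of spherical subsets of type $A_3$, $I_2(m)$ or $I_2(m)\times A_1$ with $m\ge3$ odd. Then
$$
K_0(C^*_r(W))\cong\Z^f,\qquad K_1(C^*_r(W))\cong\Z^{f-n_0+n_1}.
$$
\end{corollary}
\begin{proof}
Apply Proposition \ref{prop:howlett} to the components of $T$. A non-cuspidal class whose closure has no mirror occurs only for the listed types. It occurs once in each, and has corank one. So $X$ is homotopy equivalent to a graph with $n_0$ vertices, $n_1$ edges and $f$ components.
\end{proof}

Without a bound on the rank, the $K$-theory of Coxeter groups is as complicated as that of finite complexes.

\begin{corollary}
For every non-empty finite simplicial complex $L$ there is a Coxeter group $W$, with $m_{st}\in\{2,3,\infty\}$ for $s\ne t$, such that $\widetilde K_{i-1}(L)$ is a direct summand of $K_i(C^*_r(W))$ for all $i$. In particular, every finitely generated abelian group occurs as a direct summand, in either degree.
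\end{corollary}
\begin{proof}
After subdividing, we may assume that $L$ is a flag complex with vertices $1,\dots,k$. Take generators $a_j,b_j,c_j$ for $1\le j\le k$. Put $m(a_j,b_j)=m(b_j,c_j)=3$ and $m(a_j,c_j)=\infty$. Put $m(b_j,b_l)=\infty$ if $j\ne l$ are not adjacent in $L$. Let all other pairs commute. The finite special subgroups are products of copies of $A_1$ and $A_2$, so Theorem \ref{thm:extended}(a) applies.

The abelianization of $W$ is $(\Z/2)^k$. Let $Y$ be the union of the components of $X$ that belong to elements with image $(1,\dots,1)$. The group $W_T$ has exactly one such class if $T$ meets every triple $\{a_j,b_j,c_j\}$, and none otherwise. So $Y$ is the order complex of the poset of these $T$.

For each $j$, the possible intersections with the triple form the poset
$$
\{a_j\}\subset\{a_j,b_j\}\supset\{b_j\}\subset\{b_j,c_j\}\supset\{c_j\},
$$
whose order complex is an interval. The only further condition is that the $j$ with $b_j\in T$ span a simplex of $L$. Hence
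$$
Y\cong\big\{v\in[-1,1]^k:\ \{j:|v_j|<1\}\in L\cup\{\varnothing\}\big\}.
$$
By \cite{BBCG}, the suspension of this polyhedral product is homotopy equivalent to the wedge of the double suspensions of the non-empty full subcomplexes of $L$. One of these is $L$ itself. For the last assertion, take $L$ to be a wedge of Moore spaces.
\end{proof}

\end{document}
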